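\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem*{SA}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{exampleN}{Example 1 (continued)}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Converse Lyapunov Theorems for the Feller-Dynkin Property]{Converse Lyapunov Theorems for the Feller-Dynkin Property of Martingale Problems}
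\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Feller-Dynkin Process, Martingale Problem, Converse Lyapunov Theorem, Switching Diffusions}

\begin{abstract}
A well-posed martingale problem with continuous coefficients is shown to be Feller-Dynkin if and only if it has a smooth Lyapunov function. No ellipticity is needed and jumps are allowed. Failure of the property is characterized by a smooth function as well. Without uniqueness or continuity, we determine exactly when a Lyapunov function exists, and we show that its existence is then no longer equivalent to the Feller-Dynkin property. For diffusions with state-dependent switching, we reduce the property to the fixed environments under a sharp condition on the rates.
\end{abstract}

\maketitle

\section{Introduction}
A Markov process is Feller-Dynkin if its semigroup preserves the continuous functions vanishing at infinity. Besides continuity in the starting point, this means that the process does not come in from infinity in finite time. The property gives access to Hille-Yosida theory and is a hypothesis of many limit theorems. Since processes are usually specified through a martingale problem (MP) for an operator \(\cL\), one would like to read it off from \(\cL\).

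Criens \cite[Theorem 1]{Cr} proved that a \(C_b\)-Feller solution of an MP is Feller-Dynkin if for every compact set \(K\) some test function \(V\) satisfies
\begin{equation}\label{eq:lyap}
V\in C_0,\qquad V\ge 0,\qquad \min_K V>0,\qquad \cL V\le cV\ \text{ for a constant } c>0.
\end{equation}
He also obtained a converse \cite[Theorem 3]{Cr}, but only after adding the whole domain of the semigroup generator to the test functions. The resulting \(V\) is a resolvent of the process. It need not be differentiable, so the given operator may not apply to it. This leaves open whether the criterion that one can actually check is necessary.

We make two contributions. The first is to settle this question. For a well-posed MP with continuous coefficients, Theorem \ref{th:wp} shows that the Feller-Dynkin property holds if and only if \emph{one test function} \(V>0\) vanishes at infinity and satisfies \(\cL V\le V\). For diffusions and L\'evy-type processes on \(\R^d\), the function \(V\) is of class \(C^\infty\), however degenerate the coefficients are. The same theorem gives a necessary and sufficient version of the rejection criterion \cite[Theorem 2]{Cr}. We assume neither the \(C_b\)-Feller property, nor that \(\cL f\) is bounded, nor that the test functions form a core.

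One might hope for such an equivalence for every MP. This is false: Examples \ref{ex:uni} and \ref{ex:cont} show that neither uniqueness nor continuity can be dropped. What holds in general is Theorem \ref{th:main}: for any locally bounded linear or sublinear operator with the maximum principle, a Lyapunov function exists if and only if the solutions of a relaxed MP do not come in from infinity.

The second contribution concerns switching diffusions. By \cite[Theorem 4]{Cr}, a diffusion with state-independent switching is Feller-Dynkin exactly when the diffusions in the fixed environments are, provided these have pathwise unique solutions and no environment is absorbing. Theorem \ref{th:sw} removes both provisos and allows state-dependent rates that are bounded in each environment. Example \ref{ex:sw} shows that no growth of the rates can be permitted.

Let us place these results in the literature. For elliptic operators with H\"older coefficients, resolvents are classical solutions, so a converse follows from elliptic regularity; see \cite{Az,MPW,PS} for this theory. Markov chains are treated in \cite{Li} and one-dimensional diffusions in \cite{Cr23}. Gradinaru and Haugomat \cite{GH} characterize the Feller-Dynkin property by hitting times, and K\"uhn \cite{Ku} gives sufficient growth conditions. Smooth converse Lyapunov theorems for deterministic systems are in \cite{AS,CLS}. We know of no earlier converse for general degenerate diffusions or L\'evy-type operators.

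Our proofs build on three known ideas. The duality between value functions and smooth supersolutions goes back to Fleming and Vermes \cite{FV}; see also \cite{BB,KS}, and \cite{PCP} for recent smooth approximations in a sublinear setting. The construction of a Markov chain by a separation argument is modelled on the proof of Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. Gluing by regularized minima is Richberg's technique; see \cite{HLP}.

Section \ref{sec:set} fixes the setting, Section \ref{sec:main} contains the Lyapunov criteria, and Section \ref{sec:sw} treats switching diffusions. The duality result behind Section \ref{sec:main} is proved in Appendix \ref{app}.

\section{The Feller Properties of Martingale Problems}\label{sec:set}
\subsection{The Setup}
Let \(S\) be a non-compact, locally compact Hausdorff space with countable base and let \(S_\Delta=S\cup\{\Delta\}\) be its one-point compactification. Functions in \(C_0(S)\) are extended by zero at \(\Delta\), and \(\|\cdot\|\) is the supremum norm. We fix compact sets \(K_n\subset\operatorname{int}K_{n+1}\) with union \(S\), and we write \(\cO\) for the family of relatively compact open subsets of \(S\).

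Let \(\Omega\subset\Omega_\Delta\) be the Skorokhod spaces of c\`adl\`ag paths in \(S\) and \(S_\Delta\). We denote the coordinate process by \(X\), its natural filtration by \((\cF^o_t)\), and we use the filtration \(\cF_t\triangleq\cF^o_{t+}\). For \(O\in\cO\),
\[
\sigma_O\triangleq\inf(t\ge0\colon X_t\notin O\text{ or }X_{t-}\notin O)
\]
is an \((\cF^o_t)\)-stopping time \cite[Proposition 2.1.5]{EK}.

The input data are a set \(D\subseteq C_b(S)\) and a map \(\cL\) from \(D\) into the locally bounded Borel functions on \(S\).

\begin{SA}\leavevmode
\begin{enumerate}
\item[\textup{(D1)}] \(D\) is a linear space, and \(\Phi\circ f\in D\) for all \(f\in D\) and \(\Phi\in C^\infty(\R)\).
\item[\textup{(D2)}] \(D_c\triangleq D\cap C_c(S)\) is dense in \(C_0(S)\).
\item[\textup{(D3)}] A bounded function belongs to \(D\) if on each compact set it agrees with some element of \(D\).
\item[\textup{(L1)}] \(\cL(f+g)\le\cL f+\cL g\) and \(\cL(cf)=c\cL f\) for \(f,g\in D\) and \(c\ge0\).
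\item[\textup{(L2)}] \(\cL f(x)\le0\) whenever \(f(x)=\sup_Sf\).
\end{enumerate}
\end{SA}

By (D1), \(D\) is an algebra containing the constants. By (D1), (D2) and Urysohn's lemma, for every compact \(K\) and open \(O\supseteq K\) there is a \(\phi\in D_c\) with \(\1_K\le\phi\le\1_O\). From (L1) and (L2) we get \(\cL(f+c)=\cL f\) for \(c\in\R\), and
\begin{equation}\label{eq:touch}
f\le g\ \text{ and }\ f(x)=g(x)\quad\Longrightarrow\quad\cL f(x)\le\cL g(x).
\end{equation}

\begin{example}\label{ex:levy}
Take \(S=\R^d\), let \(D\) consist of all bounded \(C^\infty\) functions, and set
\begin{align*}
\cL f(x)\triangleq\ &\langle b(x),\nabla f(x)\rangle+\tfrac12\operatorname{trace}\big(a(x)\nabla^2f(x)\big)\\
&+\int\big(f(x+z)-f(x)-\langle z,\nabla f(x)\rangle\1_{\{|z|\le1\}}\big)N(x,dz).
\end{align*}
Here \((b,a,N)\) is a Borel family of L\'evy triplets such that \(b\), \(a\) and \(\int(1\wedge|z|^2)N(\cdot,dz)\) are locally bounded. The Standing Assumption holds. It also holds for a maximum of finitely many such operators, and with \(C^2\) in place of \(C^\infty\).
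\end{example}

\begin{definition}
Let \(D'\subseteq D\). A law \(P\) on \(\Omega\) solves the MP \((D',\cL,x)\) if \(P(X_0=x)=1\) and \(f(X_t)-\int_0^t\cL f(X_s)ds\) is a local \(P\)-martingale for all \(f\in D'\).
\end{definition}

Let \(\cL^*f\) be the smallest upper semicontinuous function above \(\cL f\). For continuous \(V\), the inequalities \(\cL V\le cV\) and \(\cL^*V\le cV\) are equivalent. This suggests the following notion.

\begin{definition}
For \(x\in S\) and \(O\in\cO\), let \(\cR(x,O)\) be the set of laws \(P\) on \(\Omega_\Delta\) such that \(P(X_0=x)=1\) and
\[
f(X_{t\wedge\sigma_O})-\int_0^{t\wedge\sigma_O}\cL^*f(X_s)ds,\qquad t\ge0,
\]
is a \(P\)-supermartingale for all \(f\in D_c\). We call its elements \emph{relaxed solutions}.
\end{definition}

If \(\cL\) is linear and \(\cL(D_c)\subseteq C(S)\), testing with \(\pm f\) shows that relaxed solutions are just the solutions of the MP stopped at \(\sigma_O\), with jumps to \(\Delta\) allowed.

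\subsection{The \(C_b\)-Feller and the Feller-Dynkin Property}
For a Markov family \((P_x)_{x\in S}\) on \(\Omega\) we write \(T_tg(x)\triangleq E_x[g(X_t)]\) and \(R_\alpha g\triangleq\int_0^\infty e^{-\alpha t}T_tg\,dt\). The family is \emph{\(C_b\)-Feller} if every \(T_t\) preserves \(C_b(S)\). It is \emph{Feller-Dynkin} if, in addition, every \(T_t\) preserves \(C_0(S)\). We record a standard fact.

\begin{lemma}\label{lem:fd}
Let \((P_x)_{x\in S}\) be Markov with \(R_\alpha(C_b(S))\subseteq C_b(S)\) for all \(\alpha>0\). The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \((P_x)_{x\in S}\) is Feller-Dynkin.
\item[\textup{(ii)}] \(T_t\1_K\) vanishes at infinity for all \(t\ge0\) and all compact \(K\).
\item[\textup{(iii)}] \(R_1\1_K\) vanishes at infinity for all compact \(K\).
\end{enumerate}
\end{lemma}
\begin{proof}
Urysohn's lemma and dominated convergence give (i) \(\Rightarrow\) (ii) \(\Rightarrow\) (iii). Assume (iii) and take a strictly positive \(g\in C_0(S)\). Then \(w\triangleq R_1g\in C_0(S)\) is strictly positive and \(T_tw\le e^tw\). Hence \(T_t\1_K\le e^tw/\min_Kw\), which is (ii).

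Under (ii), each \(R_\alpha\) preserves \(C_0(S)\). For \(g\in C_0(S)\) we have \(\alpha R_\alpha g\to g\) boundedly and pointwise, hence weakly, so the resolvent has dense range. By the Hille-Yosida theorem it belongs to a strongly continuous semigroup on \(C_0(S)\). This semigroup is \((T_t)\), by uniqueness of Laplace transforms. Finally, for continuous \(0\le g\le1\), both \(T_tg\) and \(1-T_tg=T_t(1-g)\) are increasing limits of continuous functions. So \(T_tg\) is continuous.
\end{proof}

\section{Lyapunov Criteria for the Feller-Dynkin Property}\label{sec:main}
\subsection{Main Results}
The first theorem needs nothing beyond the Standing Assumption. Its part (ii) is the hypothesis of \cite[Theorem 1]{Cr}.

\begin{theorem}\label{th:main}
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] There is a \(V\in D\cap C_0(S)\) with \(V>0\) and \(\cL V\le V\) on \(S\).
\item[\textup{(ii)}] For every compact \(K\) there is a \(V\in D\) satisfying \eqref{eq:lyap}.
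\item[\textup{(iii)}] For every compact \(K\) and every \(t\ge0\),
\[
\lim_{x\to\Delta}\ \sup_{O\in\cO}\ \sup_{P\in\cR(x,O)}P(X_t\in K,\ t<\sigma_O)=0.
\]
\item[\textup{(iv)}] For every compact \(K\), the following function vanishes at infinity:
\[
\Gamma_K(x)\triangleq\sup_{O\in\cO}\ \sup_{P\in\cR(x,O)}E^P\Big[\int_0^{\sigma_O}e^{-t}\1_K(X_t)dt\Big].
\]
\end{enumerate}
\end{theorem}

We turn to well-posed problems. Fix \(\phi_n\in D_c\) with \(\1_{K_n}\le\phi_n\le\1_{K_{n+1}}\).

\begin{condition}\label{cond}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] \(\cL\) is linear and \(\cL(D_c)\subseteq C(S)\).
\item[\textup{(b)}] There is no killing: \(\cL\phi_n\to0\) pointwise.
\item[\textup{(c)}] For every \(x\in S\) the MP \((D_c,\cL,x)\) has exactly one solution \(P_x\).
\end{enumerate}
\end{condition}

\begin{theorem}\label{th:wp}
Assume Condition \ref{cond}.
\begin{enumerate}
\item[\textup{(i)}] \((P_x)_{x\in S}\) is Feller-Dynkin if and only if there is a \(V\in D\cap C_0(S)\) with \(V>0\) and \(\cL V\le V\).
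\item[\textup{(ii)}] \((P_x)_{x\in S}\) is not Feller-Dynkin if and only if there is a \(U\in D\setminus C_0(S)\) with \(U\ge0\) and \(\cL U\ge U\) outside a compact set.
\end{enumerate}
In particular, exactly one of the two kinds of function exists.
\end{theorem}

In \cite[Theorem 2]{Cr} the function \(U\) has to be bounded away from zero near infinity. Part (ii) only asks for a positive upper limit. The proof of Theorem \ref{th:wp} uses the following one-sided substitute for a core.

\begin{theorem}\label{th:appr}
Assume Condition \ref{cond}, and let \(\alpha,\eps>0\) and \(g\in C_b(S)\). Then \(R_\alpha g\) is continuous, and there are \(f_-,f_+\in D\) such that
\[
\alpha f_--\cL f_-\le g\le\alpha f_+-\cL f_+\qquad\text{and}\qquad\|f_\pm-R_\alpha g\|\le\eps .
\]
\end{theorem}

Costantini and Kurtz \cite{CK} deduce uniqueness for an MP from the comparison of sub- and supersolutions. Theorem \ref{th:appr} goes in the opposite direction.

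\begin{exampleN}
Condition \ref{cond} (b) holds by dominated convergence. So Theorems \ref{th:wp} and \ref{th:appr} apply, with \(C^\infty\) functions, to every L\'evy-type operator that maps \(C_c^\infty(\R^d)\) into \(C(\R^d)\) and has a well-posed MP. This includes all well-posed diffusions with continuous coefficients.
\end{exampleN}

\subsection{The Role of the Hypotheses}
In the next three examples \(S=\R\) and \(\cL f=\frac12af''\). If \(a\) and \(1/a\) are locally bounded, the MP is well-posed. It is then Feller-Dynkin if and only if \(|y|/a(y)\) has infinite integral over both half-lines; see \cite[Chapter 23]{Ka} and \cite{Cr23}.

Let \(V\in C^2(\R)\cap C_0(\R)\) and suppose that \(V''\le w\) a.e., where \(w\ge0\). Since \(V'(y_n)\to0\) along some sequence \(y_n\to\infty\), two integrations give
\begin{equation}\label{eq:int}
V(x)\le\int_x^\infty(y-x)w(y)dy .
\end{equation}
If \(V>0\), \(a>0\) a.e.\ and \(\cL V\le V\) a.e., we may take \(w=2V/a\). For \(x\ge0\) this yields \(\sup_{[x,\infty)}V\le2\sup_{[x,\infty)}V\cdot\int_x^\infty y/a(y)\,dy\), and therefore
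\begin{equation}\label{eq:div}
\int_0^\infty\frac{y\,dy}{a(y)}=\infty .
\end{equation}

\begin{example}[Uniqueness is needed]\label{ex:uni}
Let \(a(x)=(1+x^4)|\sin\pi x|^{1/2}\). On each interval \([n,n+1]\), run the diffusion on natural scale with speed measure \(dx/a(x)\), absorbed at the endpoints. It is a Feller process on that interval. Together these processes form a Feller-Dynkin family on \(\R\), which solves the MP because \(a\) vanishes at the integers. But \eqref{eq:div} fails, so there is no Lyapunov function of class \(C^2\).
\end{example}

\begin{example}[Continuity is needed]\label{ex:cont}
Let \(F\subset\R\) be closed, nowhere dense, \(1\)-periodic and of positive measure. Set \(a=1\) on \(F\) and \(a(x)=1+x^4\) elsewhere. The MP is well-posed and Feller-Dynkin. Suppose that \(V\in C^2(\R)\cap C_0(\R)\) is positive and \(\cL V\le V\) a.e. By continuity, \(\frac12(1+x^4)V''\le V\) everywhere. This contradicts \eqref{eq:div} for the coefficient \(1+x^4\). Changing \(a\) on a null set does not help.
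\end{example}

\begin{example}[(D3) is needed]\label{ex:loc}
Let \(1/a(y)=e^{-y^2}+\sum_{n\in\mathbb Z}\rho_n(y)\), where \(\rho_n\ge0\) is smooth, has integral one, and is supported in \(J_n\triangleq[n,n+e^{-n^2}]\). The MP is well-posed and Feller-Dynkin. We claim that no \(V\in C^2(\R)\) with bounded second derivative satisfies \eqref{eq:lyap} for \(K=\{0\}\).

Such a \(V\) would obey \(V''\le\text{const.}\,(e^{-y^2}+\sum_n\1_{J_n})\). By \eqref{eq:int}, \(s_\lambda\triangleq\sup_{x\ge0}e^{\lambda x}V(x)\) is then finite for all \(\lambda>0\). Using \eqref{eq:int} with \(w=2cV/a\) gives
\[
s_\lambda\le2c\,s_\lambda\,\sup_{x\ge0}\int_x^\infty(y-x)e^{-\lambda(y-x)}\frac{dy}{a(y)} .
\]
The supremum tends to zero as \(\lambda\to\infty\), because the integrals of \(1/a\) over unit intervals are bounded. Hence \(V(0)=0\), a contradiction. So one has to allow Lyapunov functions with unbounded derivatives.
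\end{example}

\subsection{Proof of Theorem \ref{th:main}}
We need two tools. The first is a regularized minimum. Given \(f_1,f_2\in D\) and \(\delta>0\), we call \(f_j\) \emph{active at \(x\)} if \(f_j(x)<f_{3-j}(x)+\delta\).

\begin{lemma}\label{lem:min}
There is a function \(m=m_\delta(f_1,f_2)\in D\) with \(f_1\wedge f_2-\delta\le m\le f_1\wedge f_2\), with \(m=f_1\) wherever \(f_2\) is not active, and with
\begin{equation}\label{eq:min}
(m-\cL m)(x)\ge\min\big\{(f_j-\cL f_j)(x)\colon f_j\text{ is active at }x\big\}-\delta,\qquad x\in S.
\end{equation}
\end{lemma}
\begin{proof}
Let \(\theta\in C^\infty(\R)\) be convex with \(\theta(r)=r^+\) for \(|r|\ge1\). Then \(0\le\theta'\le1\) and \(r^+\le\theta(r)\le r^++1\). Set \(m\triangleq f_1-\delta\theta((f_1-f_2)/\delta)\). Only \eqref{eq:min} needs proof. Put \(r\triangleq(f_1(x)-f_2(x))/\delta\) and \(p\triangleq\theta'(r)\). By convexity,
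\[
m\le(1-p)f_1+pf_2+\delta(pr-\theta(r)),
\]
with equality at \(x\), and \(pr-\theta(r)\ge-\theta(0)\ge-1\). Now \eqref{eq:touch} and (L1) give
\[
(m-\cL m)(x)\ge(1-p)(f_1-\cL f_1)(x)+p(f_2-\cL f_2)(x)-\delta .
\]
A function that is not active at \(x\) has weight zero here.
\end{proof}

The second tool is a duality result. Let \(D_\Delta\triangleq\{f+c\colon f\in D_c,c\in\R\}\). This is a dense subalgebra of \(C(S_\Delta)\), and it is closed under \(m_\delta\). Take the following data:
\begin{itemize}
\item a set \(O\in\cO\) and a function \(\chi\in C_c(S)\) with \(\1_O\le\chi\le1\);
\item a closed set \(C\subseteq S_\Delta\);
\item a bounded upper semicontinuous \(g\colon S_\Delta\to\R_+\) that vanishes outside \(C\).
\end{itemize}
Set \(Af\triangleq\chi\cL f\) on \(S\) and \(Af(\Delta)\triangleq0\). For functions in \(D_\Delta\), \eqref{eq:touch} and \eqref{eq:min} hold on \(S_\Delta\) with \(A\) in place of \(\cL\). Define
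\begin{gather*}
\cS\triangleq\{v\in D_\Delta\colon v\ge0,\ v-Av\ge g\text{ on }C\},\qquad u\triangleq\inf_{v\in\cS}v,\\
\Lambda\triangleq\int_0^\infty e^{-t}g(X_t)\1\{X_s\in C\text{ for all }s\le t\}\,dt .
\end{gather*}
The constant \(\|g\|\) lies in \(\cS\), so \(u\) is bounded and upper semicontinuous. The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:dual}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If \(\psi\colon S_\Delta\to(0,\infty]\) is lower semicontinuous and \(u<\psi\), then some \(v\in\cS\) satisfies \(v<\psi\).
\item[\textup{(ii)}] For every \(x\in C\cap S\) there is a \(P\in\cR(x,O)\) with \(u(x)\le E^P[\Lambda]\).
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
The implication (i) \(\Rightarrow\) (ii) is trivial.

For (ii) \(\Rightarrow\) (iii) we localize the argument of \cite{Cr}. Let \(V\) satisfy \eqref{eq:lyap} and let \(P\in\cR(x,O)\). Take \(\phi\in D_c\) with \(\1_O\le\phi\le1\) and put \(f\triangleq\phi V\in D_c\). By \eqref{eq:touch}, \(\cL f\le\cL V\le cf\) on \(O\). As \(O\) is open, \(\cL^*f\le cf\) on \(O\). Gronwall's lemma gives \(E^P[f(X_{t\wedge\sigma_O})]\le e^{ct}V(x)\), and so
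\[
P(X_t\in K,\ t<\sigma_O)\le e^{ct}V(x)/\min_KV .
\]

For (iii) \(\Rightarrow\) (iv), apply dominated convergence along arbitrary sequences \(x_n\to\Delta\), \(O_n\in\cO\) and \(P_n\in\cR(x_n,O_n)\). It remains to prove (iv) \(\Rightarrow\) (i).

\textit{Step 1: Local Lyapunov functions.} We claim that for every compact \(K\) and every \(\eps>0\) there is a compact \(K'\) with the following property. For \emph{every} compact \(C\subset S\) there is a \(v\in D\) with
\begin{equation}\label{eq:local}
v\ge\1_K\ \text{ on }S,\qquad v\le\eps\ \text{ on }S\setminus K',\qquad\cL v\le v\ \text{ on }C .
\end{equation}
Choose \(\phi\in D_c\) with \(\1_K\le\phi\le1\), let \(H\) be its support, and set \(M\triangleq1+\sup_H|\cL(-\phi)|\). By (iv) there is an \(O'\in\cO\) with \(M\Gamma_H<\eps\) outside \(O'\). Let \(K'\) be the closure of \(O'\).

Given \(C\), we may assume that \(H\subseteq C\). We use Proposition \ref{prop:dual} with some \(O\supseteq C\) and with \(g\triangleq M\1_H\). A path that stays in \(C\) up to time \(t\) has \(\sigma_O\ge t\). Thus \(u\le M\Gamma_H\) on \(C\). For \(x\in S_\Delta\setminus C\), choose \(\phi'\in D_c\) with \(\1_C\le\phi'\le1\) and \(\phi'(x)=0\). Then \(M\phi'\in\cS\) by (L2), so \(u(x)=0\). Consequently \(u<\psi\), where \(\psi\triangleq\infty\) on \(O'\) and \(\psi\triangleq\eps\) elsewhere. Proposition \ref{prop:dual} (i) provides a \(v\in\cS\) with the last two properties in \eqref{eq:local}.

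For the first property, suppose that \(\phi-v\) has a positive maximum. It is attained at some \(y\in H\). By (L1) and (L2),
\[
0\le\cL(\phi-v)(y)+\cL v(y)+\cL(-\phi)(y)\le\cL v(y)+M-1 .
\]
Hence \(v(y)\ge\cL v(y)+M\ge1\ge\phi(y)\), a contradiction. So \(v\ge\phi\ge\1_K\).

\textit{Step 2: Gluing.} Let \(\delta_n\triangleq4^{-n}\), and for \(n\ge1\) let \(K_n'\) be the set from Step 1 for \((K_n,\delta_n)\). Put \(C_0\triangleq S\) and \(C_n\triangleq K_n\cup K'_{n+1}\). Let \(v_n\) satisfy \eqref{eq:local} for \((K_n,\delta_n,K_n',C_n)\), and define
\[
W_n\triangleq v_n+2\delta_n,\qquad V_0\triangleq1,\qquad V_n\triangleq m_{\delta_n}(V_{n-1},W_n).
\]
We show by induction that
\begin{equation}\label{eq:ind}
\delta_n\le V_n\le1\ \text{ on }S,\qquad V_n-\cL V_n\ge\delta_n\ \text{ on }C_n .
\end{equation}
This is clear for \(n=0\). For \(n\ge1\), the first part follows from \(V_{n-1}\wedge W_n\ge2\delta_n\). Let \(x\in C_n\). Then \((W_n-\cL W_n)(x)\ge2\delta_n\). If \(V_{n-1}\) is active at \(x\), then \(W_n(x)>\delta_{n-1}-\delta_n=3\delta_n\), that is, \(v_n(x)>\delta_n\). This forces \(x\in K_n'\subseteq C_{n-1}\), so \((V_{n-1}-\cL V_{n-1})(x)\ge\delta_{n-1}\ge2\delta_n\). Now \eqref{eq:min} gives the second part.

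On \(K_n\) we have \(W_n\ge1+2\delta_n\), so \(W_n\) is not active there and \(V_n=V_{n-1}\). Hence the decreasing limit \(V\triangleq\lim_nV_n\) agrees with \(V_n\) on \(K_n\). It is strictly positive, and it belongs to \(D\) by (D3). Outside \(K_n'\) we have \(V\le W_n\le3\delta_n\), so \(V\in C_0(S)\). Finally, \eqref{eq:touch} and \eqref{eq:ind} give \(\cL V\le\cL V_n\le V_n=V\) on \(K_n\), for every \(n\).
\end{proof}

\subsection{Proof of Theorem \ref{th:appr}}
We first identify the relaxed solutions.

\begin{lemma}\label{lem:loc}
Under Condition \ref{cond}, the family \((P_x)_{x\in S}\) is strongly Markov and \(P_x\) solves the MP \((D,\cL,x)\). Moreover, \(P_x\in\cR(x,O)\), and every \(P\in\cR(x,O)\) agrees with \(P_x\) on \(\cF^o_{\sigma_O}\).
\end{lemma}
\begin{proof}
The graph of \(\cL\) on \(D_c\) is separable for uniform convergence in the first entry and locally uniform convergence in the second. By dominated convergence, a countable subset of \(D_c\) defines the same MP. A well-posed MP with countably many bounded continuous test functions and locally bounded \(\cL f\) is strongly Markov \cite[Proposition 1]{Cr}.

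Let \(f\in D\) and \(n\ge k\). By \eqref{eq:touch}, on \(K_k\) we have
\begin{equation}\label{eq:cut}
\cL\phi_k\le\cL\phi_n\le0,\qquad|\cL f-\cL(f\phi_n)|\le\|f\|\,|\cL\phi_n| .
\end{equation}
So \(\cL(f\phi_n)\to\cL f\) pointwise and locally boundedly. After stopping at the times \(\sigma_O\), dominated convergence shows that \(P_x\) solves the MP \((D,\cL,x)\). Clearly \(P_x\in\cR(x,O)\).

Let \(P\in\cR(x,O)\), where we may assume \(x\in O\). The stopped test processes are \(P\)-martingales. For large \(n\),
\[
P(X_{t\wedge\sigma_O}=\Delta)\le E^P\big[1-\phi_n(X_{t\wedge\sigma_O})\big]=-E^P\Big[\int_0^{t\wedge\sigma_O}\cL\phi_n(X_s)ds\Big].
\]
The right side tends to zero by \eqref{eq:cut} and Condition \ref{cond} (b). Thus the stopped path lies in \(\Omega\) almost surely. Follow \(P\) up to \(\sigma_O\) and continue with \(P_{X_{\sigma_O}}\), as in the proof of \cite[Theorem 4.6.1]{EK}. The test processes are local martingales before and after \(\sigma_O\), so the pasted law solves the MP \((D_c,\cL,x)\). By uniqueness it equals \(P_x\).
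\end{proof}

For \(f\in D\), the process \(e^{-t}f(X_t)+\int_0^te^{-s}(f-\cL f)(X_s)ds\) is therefore a local \(P_x\)-martingale. By localization and bounded convergence, for bounded Borel \(g\),
\begin{equation}\label{eq:comp}
f-\cL f\ge g\ \Rightarrow\ f\ge R_1g,\qquad\quad f-\cL f\le g\ \Rightarrow\ f\le R_1g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:appr}]
Rescaling time and \(g\), we may assume that \(\alpha=1\) and \(0\le g\le1\). It suffices to construct \(f_+\), since \(f_-\) is then obtained from \(1-g\). Write \(w\triangleq R_1g\), and call \(f\in D\) a supersolution if \(f-\cL f\ge g\) on \(S\). By \eqref{eq:comp}, every supersolution dominates \(w\).

\textit{Step 1: Approximation at a point.} Fix \(x\in S\) and \(\delta\in(0,1)\). Choose \(O\in\cO\) with \(E_x[e^{-\sigma_O}]\le\delta\). We use Proposition \ref{prop:dual} with \(C=S_\Delta\) and with the function \(\tilde g\) that equals \(g\) on \(O\) and \(3\) elsewhere. Here
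\[
\Lambda\le\int_0^{\sigma_O}e^{-t}g(X_t)dt+3e^{-\sigma_O},
\]
so Lemma \ref{lem:loc} gives \(u(x)\le w(x)+3\delta\). Hence there is a \(v\in D\) with \(v(x)\le w(x)+4\delta\) and \(v-\chi\cL v\ge\tilde g\).

On \(O\) we have \(v-\cL v\ge g\). On \(\{v<2\}\setminus O\) we have \(\chi\cL v\le v-3<0\), and therefore \(\cL v\le\chi\cL v\le v-3\). Thus \(v-\cL v\ge g\) on all of \(\{v<2\}\). The constant \(1\) is a supersolution. By Lemma \ref{lem:min}, so is \(m_\delta(v,1)+\delta\), and its value at \(x\) is at most \(w(x)+5\delta\).

\textit{Step 2: Approximation on compact sets.} By Step 1, \(w\) is the infimum of all supersolutions, so it is upper semicontinuous. The same holds for \(1-w=R_1(1-g)\). Hence \(w\) is continuous. If \(f,f'\) are supersolutions, so is \(m_\delta(f,f')+\delta\). Put \(\delta_n\triangleq4^{-n}\eps\). A finite covering of \(K_n\) now yields a supersolution \(f_n\) with \(f_n\le w+\delta_{n+1}\) on \(K_n\).

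\textit{Step 3: Gluing.} Set \(F_1\triangleq f_1-\delta_1\) and \(F_n\triangleq m_{\delta_n}(F_{n-1},f_n-\delta_n)\). With \(s_n\triangleq\delta_1+\dots+\delta_n\le\eps\), Lemma \ref{lem:min} and induction give
\[
F_n\ge w-s_n,\qquad F_n-\cL F_n\ge g-s_n .
\]
On \(K_{n-1}\) we have
\[
F_{n-1}\le f_{n-1}-\delta_{n-1}\le w-3\delta_n\le(f_n-\delta_n)-2\delta_n,
\]
so \(F_n=F_{n-1}\) there. The decreasing limit \(F\) thus agrees with \(F_n\) on \(K_n\), and \(w-\eps\le F\le w\). By (D3), \(F\in D\), and by \eqref{eq:touch}, \(F-\cL F\ge g-\eps\). Take \(f_+\triangleq F+\eps\).
\end{proof}

\subsection{Proof of Theorem \ref{th:wp}}
By Theorem \ref{th:appr}, Lemma \ref{lem:fd} applies. By Lemma \ref{lem:loc}, \(\Gamma_K=R_1\1_K\). So part (i) follows from Theorem \ref{th:main}.

Let \(U\) be as in (ii). Then \(U-\cL U\le M\1_K\) for some compact \(K\) and some \(M>0\). By \eqref{eq:comp}, \(U\le MR_1\1_K\). Hence \(R_1\1_K\) does not vanish at infinity, and the family is not Feller-Dynkin.

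Conversely, suppose that the family is not Feller-Dynkin. By Lemma \ref{lem:fd} there is a non-negative \(g\in C_c(S)\) with \(\limsup_{x\to\Delta}R_1g(x)>0\). Theorem \ref{th:appr} provides an \(f\in D\) with \(\limsup_{x\to\Delta}f(x)>0\) and \(\cL f\ge f\) outside the support of \(g\). Let \(\Phi\in C^\infty(\R)\) be convex, zero on \((-\infty,0]\) and positive on \((0,\infty)\). Then \(U\triangleq\Phi\circ f\in D\) is non-negative and does not vanish at infinity. Convexity and \eqref{eq:touch} give
\[
\cL U\ge\Phi'(f)\cL f\ge\Phi'(f)f\ge U
\]
outside the support of \(g\).\qed

\section{The Feller-Dynkin Property of Switching Diffusions}\label{sec:sw}
\subsection{The Setup}
Let \(S_d\) be countable and discrete, let \(S\triangleq\R^d\times S_d\), and write \(X=(Y,Z)\). Let \(b\) and \(a\) be locally bounded Borel drift and diffusion coefficients on \(S\). Let \(Q(x)=(q_{ij}(x))\) be a conservative \(Q\)-matrix that is Borel in \(x\in\R^d\), and put \(q_i\triangleq-q_{ii}\). We take for \(D\) the bounded functions on \(S\) that are smooth in \(x\), and set
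\begin{align*}
\cK^if(x)&\triangleq\langle b(x,i),\nabla f(x)\rangle+\tfrac12\operatorname{trace}\big(a(x,i)\nabla^2f(x)\big),\\
\cL f(x,i)&\triangleq\cK^if(\cdot,i)(x)+\sum_{j\in S_d}q_{ij}(x)f(x,j).
\end{align*}

\begin{SA}
For each \(i\in S_d\), the MPs \((C_c^\infty(\R^d),\cK^i,x)\) have unique solutions \(P^i_x\), and these form a \(C_b\)-Feller family. Moreover, \((P_y)_{y\in S}\) is a strongly Markov \(C_b\)-Feller family of solutions to the MPs \((D,\cL,y)\), under which \(Y\) is continuous.
\end{SA}

\subsection{Main Result}
\begin{theorem}\label{th:sw}
Suppose that \(\bar q_i\triangleq\sup_xq_i(x)<\infty\) for each \(i\in S_d\). Then \((P_y)_{y\in S}\) is Feller-Dynkin if and only if both of the following hold:
\begin{enumerate}
\item[\textup{(a)}] \((P^i_x)_{x\in\R^d}\) is Feller-Dynkin for each \(i\in S_d\).
\item[\textup{(b)}] For every compact \(K\subset S\) and every \(\eps>0\) there is a finite \(F\subseteq S_d\) with \(R_1\1_K\le\eps\) on \(\R^d\times(S_d\setminus F)\).
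\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is void if \(S_d\) is finite. It also holds if \(Q\) is constant and generates a Feller-Dynkin chain, which is the setting of \cite[Theorem 4]{Cr}. More generally, it holds if \(Q(x)\zeta\le c\zeta\) for all \(x\) and some strictly positive \(\zeta\in C_0(S_d)\), because then \(E_{(x,i)}[\zeta(Z_t)]\le e^{ct}\zeta(i)\). If \(b\) and \(a\) are continuous, Theorem \ref{th:wp} shows that (a) holds exactly when each \(\cK^i\) has a smooth Lyapunov function. These functions need not be related to each other.
\end{remark}

Both implications can fail for unbounded rates, however slowly they grow.

\begin{example}\label{ex:sw}
Let \(\lambda\colon\R\to[1,\infty)\) be continuous, increasing and unbounded. Choose \(1\le r_1<r_2<\dots\) with \(\lambda(r_n)\ge2^n\), and put \(I_n\triangleq[r_n,r_{n+1}]\). Take \(d=1\), \(S_d=\{1,2\}\), \(a=0\) and \(b(x,i)=-\beta_i(x)\), where \(\beta_i\ge0\) is smooth and vanishes on \((-\infty,0]\). Then \(Y\) decreases and stays in \([Y_0\wedge0,Y_0]\), so the Standing Assumption holds for all continuous rates.

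(i) Let \(q_{12}=q_{21}=\lambda\). If \(n-i\) is even, choose \(\beta_i\) so that \(\int_{I_n}dx/\beta_i\le1/\lambda(r_{n+1})\), and call environment \(i\) fast on \(I_n\). If \(n-i\) is odd, let \(\beta_i\) have a zero inside \(I_n\). Neither flow can cross its zeros, so both environments are Feller-Dynkin.

While crossing \(I_n\), the switching process spends time at most \(1/\lambda(r_{n+1})\le2^{-n}\) in the fast environment. On average it therefore leaves that environment at most once, and has at most two sojourns in the other one. Each sojourn has mean length at most \(2^{-n}\). So the mean time to reach \(r_1\) from any \(x\ge r_1\) is at most \(\sum_n3\cdot2^{-n}=3\). Hence \(P_{(x,i)}(Y_6\in[0,r_1])\ge\frac12\), and the family is not Feller-Dynkin.

(ii) Let \(q_{12}=\lambda\), \(q_{21}=0\), \(\beta_2=0\) and \(\int_{I_n}dx/\beta_1=2^{-n}\). The first environment comes in from infinity. However, the switching process started at \((x,1)\) reaches a level \(r\in[r_1,x)\) with probability \(\exp(-\int_r^x\lambda/\beta_1)\). This tends to zero as \(x\to\infty\), so the family is Feller-Dynkin.
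\end{example}

\subsection{Proof of Theorem \ref{th:sw}}
Fix \((x,i)\in S\), let \(\tau\) be the first jump time of \(Z\), and let \(f\in C_c^\infty(\R^d)\cup\{1\}\). Testing with \(f\otimes\1_{\{i\}}\) and stopping at \(\tau\) shows that
\begin{equation}\label{eq:kill}
\1_{\{t<\tau\}}f(Y_t)-\int_0^{t\wedge\tau}(\cK^if-q_if)(Y_s)ds
\end{equation}
is a \(P_{(x,i)}\)-martingale. Put \(N_t\triangleq\1_{\{t<\tau\}}\exp(\int_0^tq_i(Y_s)ds)\). By integration by parts, \(N_t\) and \(N_t(f(Y_t)-\int_0^t\cK^if(Y_s)ds)\) are martingales. So the laws of \((Y_s)_{s\le t}\) under \(N_t\cdot P_{(x,i)}\) are consistent in \(t\) and define a solution to the MP for \(\cK^i\). By uniqueness this solution is \(P^i_x\). Consequently, for Borel sets \(B\subseteq\R^d\),
\begin{equation}\label{eq:two}
e^{-\bar q_it}P^i_x(X_t\in B)\le P_{(x,i)}(Y_t\in B,\ t<\tau)\le P^i_x(X_t\in B).
\end{equation}
If \((P_y)_{y\in S}\) is Feller-Dynkin, Lemma \ref{lem:fd} gives (b). Together with the first inequality in \eqref{eq:two}, it also gives (a).

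Conversely, assume (a) and (b), and let \(R^i_1\) be the resolvent of \((P^i_x)_{x\in\R^d}\). From \eqref{eq:kill} with \(f=1\), and since \(Y\) is predictable,
\[
E_{(x,i)}\big[e^{-\tau}\1_B(Y_\tau)\big]=E_{(x,i)}\Big[\int_0^\tau e^{-t}q_i(Y_t)\1_B(Y_t)dt\Big].
\]
By \eqref{eq:two}, this is at most \(\bar q_iR^i_1\1_B(x)\). For \(B=\R^d\), the same identity gives \(E_{(x,i)}[e^{-\tau}]\le\bar q_i/(1+\bar q_i)\).

Fix a compact \(K\subset S\) and \(\eps>0\), and take a non-empty \(F\) as in (b). Set
\[
w\triangleq R_1\1_K\le1,\qquad\ell\triangleq\max_{i\in F}\,\limsup_{|x|\to\infty}w(x,i),\qquad\kappa\triangleq\max_{i\in F}\frac{\bar q_i}{1+\bar q_i}<1 .
\]
For \(\gamma>0\), choose a closed ball \(B\) with \(K\subseteq B\times S_d\) and \(w\le\ell+\gamma\) on \((\R^d\setminus B)\times F\). The strong Markov property at \(\tau\) yields, for \(i\in F\),
\begin{align*}
w(x,i)&=E_{(x,i)}\Big[\int_0^\tau e^{-t}\1_K(X_t)dt+e^{-\tau}w(X_\tau)\Big]\\
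&\le(1+\bar q_i)R^i_1\1_B(x)+\kappa\max(\ell+\gamma,\eps).
\end{align*}
By (a), the first term vanishes as \(|x|\to\infty\). Letting \(\gamma\to0\), we get \(\ell\le\kappa\max(\ell,\eps)\), so \(\ell\le\eps\). Thus \(\limsup_{y\to\Delta}w(y)\le\eps\), and Lemma \ref{lem:fd} completes the proof.\qed

\appendix
\section{A Duality Theorem for Relaxed Solutions}\label{app}
This appendix proves Proposition \ref{prop:dual}.

\begin{proof}[Proof of part \textup{(i)}]
The open sets \(\{v<\psi\}\), \(v\in\cS\), cover \(S_\Delta\). So there are \(v_1,\dots,v_n\in\cS\) and an \(\eps>0\) with \(\min_kv_k+\eps\le\psi\). By Lemma \ref{lem:min}, if \(v,v'\in\cS\), then \(m_\delta(v,v')+\delta\) belongs to \(\cS\) and is at most \(v\wedge v'+\delta\). Apply this \(n-1\) times with \(\delta<\eps/n\).
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
For \(f\in D_\Delta\), set \(Gf\triangleq\chi\cL^*f\) on \(S\) and \(Gf(\Delta)\triangleq0\). Then \(Gf\) is bounded and upper semicontinuous, and \(Gf\ge Af\). The operator \(G\) is sublinear and \(G(f+c)=Gf\). Fix \(h\in(0,1)\) and consider the non-negative upper semicontinuous function
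\[
w\triangleq hg+(1-h)u\1_C .
\]

\textit{Step 1: If \(f\in D_\Delta\) and \(f-hGf>w\) on \(S_\Delta\), then \(u\le f\).} At a minimum point of \(f\) we have \(Gf\ge Af\ge0\). Hence \(f>0\) everywhere. Apply part (i) with \(\psi\triangleq(f-hGf-hg)/(1-h)\) on \(C\) and \(\psi\triangleq\infty\) elsewhere. We obtain a \(v\in\cS\) with
\[
f-hAf>hg+(1-h)v\quad\text{on }C .
\]
For \(\delta>0\), this implies \(f-Af\ge g-\delta/h\) on \(C\cap\{f<v+\delta\}\). By Lemma \ref{lem:min}, \(m_\delta(f,v)+\delta+\delta/h\in\cS\). So \(u\le f+\delta+\delta/h\), and we let \(\delta\to0\).

\textit{Step 2: A transition kernel.} Fix \(y\in S_\Delta\). For a probability measure \(\eta\) on \(S_\Delta\) and \(f\in D_\Delta\), put
\[
\Psi(\eta,f)\triangleq f(y)+\int(w-f+hGf)\,d\eta .
\]
With \(M\triangleq\max(w-f+hGf)\), Step 1 applies to \(f+M+\eps\) for every \(\eps>0\). Therefore \(\max_\eta\Psi(\eta,f)=f(y)+M\ge u(y)\).

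The function \(\Psi\) is convex in \(f\). It is affine and upper semicontinuous in \(\eta\), which ranges over a compact convex set. By Fan's minimax theorem \cite{Fan}, \(\max_\eta\inf_f\Psi=\inf_f\max_\eta\Psi\). So a single \(\eta\) satisfies \(\Psi(\eta,f)\ge u(y)\) for all \(f\). Taking \(f=0\), and then replacing \(f\) by \(cf\) with \(c\to\infty\), we get
\begin{equation}\label{eq:ker}
u(y)\le\int w\,d\eta,\qquad\int(f-hGf)\,d\eta\le f(y)\quad\text{for all }f\in D_\Delta .
\end{equation}
The pairs \((y,\eta)\) satisfying the second condition form a closed set. The first condition is Borel in \((y,\eta)\) and closed in \(\eta\). Thus \eqref{eq:ker} defines a Borel set with non-empty compact \(y\)-sections. Such a set contains the graph of a Borel map \(y\mapsto\eta_y\) \cite[Theorem 18.18]{Ke}.

Let \((\xi_k)_{k\ge0}\) be the Markov chain with kernel \((\eta_y)\) and \(\xi_0=x\), and let \(P^h\) be the law of \((\xi_{\lfloor t/h\rfloor})_{t\ge0}\). By \eqref{eq:ker},
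\begin{equation}\label{eq:disc}
f(\xi_k)-h\sum_{j=1}^kGf(\xi_j),\quad k\ge0,\quad\text{is a supermartingale for all }f\in D_\Delta .
\end{equation}

\textit{Step 3: Passage to the limit.} Put \(c_f\triangleq\|Gf\|+\|G(-f)\|\). Using \eqref{eq:disc} for \(\pm f\) and \(f^2\), we obtain
\[
E^{P^h}\big[(f(X_{t+s})-f(X_t))^2\,\big|\,\cF^o_t\big]\le(c_{f^2}+2\|f\|c_f)(s+h).
\]
Since \(S_\Delta\) is compact and \(D_\Delta\) is dense in \(C(S_\Delta)\), this bound makes \((P^{1/n})_{n\ge2}\) relatively compact \cite[Theorem 3.8.6, Remark 3.8.7, Theorem 3.9.1]{EK}. Let \(P\) be a limit point. Then \(P(X_0=x)=1\).

Write \(M^f_t\triangleq f(X_t)-\int_0^tGf(X_r)dr\). Let \(s_1,\dots,s_k\le s<t\) lie outside the countable set of fixed discontinuities of \(P\), and let \(\varphi\in C(S_\Delta^k)\) be non-negative. By \eqref{eq:disc},
\[
E^{P^h}\big[(M^f_t-M^f_s)\,\varphi(X_{s_1},\dots,X_{s_k})\big]\le6h\|Gf\|\,\|\varphi\| .
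\]
The integrand is bounded. It is lower semicontinuous at \(P\)-almost every path, by Fatou's lemma and the upper semicontinuity of \(Gf\). So its \(P\)-expectation is at most zero. A monotone class argument and right-continuity show that \(M^f\) is a \(P\)-supermartingale. As \(Gf=\cL^*f\) on \(O\), optional stopping gives \(P\in\cR(x,O)\).

\textit{Step 4: The value.} We iterate the first inequality in \eqref{eq:ker}, using \(x\in C\) and \(g=g\1_C\). This gives
\[
u(x)\le E\Big[\sum_{k\ge1}h(1-h)^{k-1}g(\xi_k)\1\{\xi_0,\dots,\xi_k\in C\}\Big]\le\frac{he^h}{1-e^{-h}}\,E^{P^h}[\Lambda].
\]
The last factor in front of the expectation tends to one as \(h\to0\). It remains to check that the bounded functional \(\Lambda\) is upper semicontinuous on \(\Omega_\Delta\), for then \(u(x)\le E^P[\Lambda]\).

Let \(\omega_n\to\omega\) and let \(t\) be a continuity point of \(\omega\). Then \(\limsup_ng(\omega_n(t))\le g(\omega(t))\). If \(\omega\) leaves the closed set \(C\) during \([0,t]\), then by right-continuity it lies outside \(C\) at some continuity point in \([0,t]\). The same is then true of \(\omega_n\) for large \(n\). Fatou's lemma now gives \(\limsup_n\Lambda(\omega_n)\le\Lambda(\omega)\).
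\end{proof}

\end{document}
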